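\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\sdcl}{sdcl}
\DeclareMathOperator{\aut}{aut}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\GI}{G_{\{I\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Definable closure in Hrushovski's strongly minimal sets]
{A short proof that Hrushovski's strongly minimal sets do not eliminate imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be Hrushovski's strongly minimal set in one symmetric ternary relation, or a
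strongly minimal Steiner system of Baldwin and Paolini with at least four points on a line.
Baldwin and Verbovskiy proved that $M$ has no $\emptyset$-definable symmetric function that
truly depends on two or more arguments, and hence does not eliminate imaginaries. They also
proved that all definable functions are essentially unary when the function $\mu$ triples.
We give a short proof of both results. It treats the two constructions together, allows
parameters, and assumes only the basic properties of the generic model.
\end{abstract}

\maketitle

The purpose of this paper is to give a short proof of the main theorem of Baldwin and
Verbovskiy \cite[Theorem 0.2]{BV}, which describes the definable closure of an independent
set in two families of strongly minimal theories.

There are three simplifications. i) We attach to a counterexample one canonical set, which
has a single petal on top (Section~\ref{towers}). This replaces the tree decompositions of
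\cite{BV}. ii) The symmetric case becomes one induction on the size of that set
(Section~\ref{sym}), with no flowers, bouquets or determined sequences. iii) One formula for
the predimension covers hypergraphs and linear spaces (Section~\ref{setting}), so Steiner
systems need no second proof.

Hrushovski \cite{Hr} built his strongly minimal set to refute Zilber's conjecture, and
Baldwin and Paolini \cite{BP} adapted the construction to Steiner systems. As recounted in
\cite{BV}, Baizhanov asked whether a strongly minimal theory in a finite vocabulary that
eliminates imaginaries must define a field, and Verbovskiy found a Hrushovski construction in
an infinite vocabulary that does eliminate them. The theorem below excludes the natural
candidates in a finite vocabulary. We know of no earlier proof other than that of \cite{BV}.

\begin{notation}\label{T}
$T_\mu$ is either the theory of \cite{Hr}, with $R$ a relation on three-element sets (the
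\emph{hypergraph case}), or a theory of \cite{BP} with line length at least four (the
\emph{Steiner case}). Its countable saturated model is $M$. We say that $T_\mu$
\emph{triples} if $\mu(A/B)\geq 3$ for all good pairs with $|A|\geq2$ and $\delta(B)\geq 2$.
\end{notation}

The restriction on line length is also made in \cite[Section 5]{BV}. It is necessary, since
the third point of a three-point line is a symmetric function of the other two.

The set $\sdcl(I)$ consists of the elements fixed by all automorphisms that fix $I$ setwise.
The sets $\dcl^*(I)$ and $\sdcl^*(I)$ are obtained from $\dcl(I)$ and $\sdcl(I)$ by deleting
the corresponding closures of all proper subsets of $I$. A definable $n$-ary function is
\emph{essentially unary} if, outside a set of Morley rank less than $n$, it agrees with a
function of one coordinate definable from the same parameters. It is \emph{truly $n$-ary} if
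its value at a generic tuple changes whenever one coordinate is replaced by a new generic
element.

\begin{theorem}[Main Results]\label{main}
Let $T_\mu$ be as in Notation~\ref{T}, and let $I\subseteq M$ be independent, of finite size
$v\geq 2$.
\begin{enumerate}
\item If $T_\mu$ triples, then $\dcl(I)=\bigcup_{a\in I}\dcl(a)$. Thus $\dcl^*(I)=\emptyset$,
and all definable functions are essentially unary.
\item For every $\mu$, $\sdcl(I)=\dcl(\emptyset)$. Thus $\sdcl^*(I)=\emptyset$, and a
definable symmetric function of $v$ variables is generically constant, so not truly $v$-ary.
\end{enumerate}
The theory $T_\mu$ does not eliminate imaginaries, and its geometry is not disintegrated.
All these statements remain true after naming finitely many parameters.
\end{theorem}

Several ideas in the proof come from \cite{BV}. One is to let the pointwise and setwise
stabilizers of $I$ act on primitive extensions, or \emph{petals}, while assuming inductively
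that invariant sets have dimension at least two. Another is to count copies in order to pass
from an invariant petal to one beneath it \cite[Sections 3 and 5]{BV}. A third is to move a
counterexample downwards through the second copy of a petal with $\mu=2$
\cite[Section 4.4]{BV}. A version of (1) with parameters, for hypergraphs, is in
\cite[Section 4.1]{BV}. Our contribution is to carry out these ideas without the
decomposition theory. No result of \cite{BV} is assumed.

Section~\ref{setting} recalls the constructions and proves the standard lemmas on copies.
Section~\ref{reduction} reduces Theorem~\ref{main} to a statement about two automorphism
groups. Section~\ref{towers} proves a descent lemma valid for both groups, and
Section~\ref{groups} applies it to each in turn. Section~\ref{further} records a question.

\section{A common setting}\label{setting}

Nothing in this section is new except its uniform presentation. For the general calculus of
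predimensions see \cite{Hr,BS,BP}. We write $AB$ for $A\cup B$.

\subsection{Blocks and predimension}

A \emph{triple} is a three-element set satisfying $R$. In the hypergraph case a \emph{block}
is a triple. In the Steiner case all structures are linear spaces, and a \emph{block} is a
line with at least three points. Put $n(t)=\max(t-2,0)$. When $A-D$ is finite, let
\begin{equation}\label{delta}
\delta(A/D)=|A-D|-\sum_{\ell\text{ a block}}\bigl(n(|\ell\cap AD|)-n(|\ell\cap D|)\bigr).
\end{equation}
In both cases $\delta(A)=\delta(A/\emptyset)$ is the usual predimension. We have the chain
rule $\delta(AA'/D)=\delta(A/D)+\delta(A'/AD)$.

A set $D$ is \emph{strong} in $N$, written $D\leq N$, if $\delta(A/D)\geq0$ for all finite
$A\subseteq N$. This relation is transitive, and strong subsets are closed under
intersections and directed unions. If $D\leq N$ and $\delta(A/D)\leq 0$, then $DA\leq N$.
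We use \eqref{delta} for infinite $D$ only when $D$ is a finite extension of a strong set,
and then the sum is finite.

We need submodularity together with its case of equality.
\begin{itemize}
\item[(S)] $\delta(Y/X)\leq\delta(Y/X\cap Y)$. Equality holds if and only if every block that
meets both $X-Y$ and $Y-X$, and has at least three points in $XY$, has at least two points in
$X\cap Y$.
\end{itemize}
Indeed, a block with $p,q,r$ points in $X-Y$, $Y-X$, $X\cap Y$ contributes
$n(p+q+r)-n(p+r)-n(q+r)+n(r)$ to the difference. This is nonnegative, and is positive exactly
when $p,q\geq1$, $r\leq 1$ and $p+q+r\geq3$.

A finite nonempty set $A$ disjoint from $D$ is \emph{primitive} over $D$ if $\delta(A/D)=0$
and $\delta(A'/D)>0$ whenever $\emptyset\neq A'\subsetneq A$. The pair $A/B$ is \emph{good}
if $A$ is primitive over $B$ and over no proper subset of $B$. A \emph{copy} of $A$ over $B$
is a set $C$ disjoint from $B$ with $BC\cong BA$ over $B$. The largest number of pairwise
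disjoint copies in $N$ is $\chi_N(A/B)$.

The function $\mu$ assigns an integer $\mu(A/B)\geq\delta(B)$ to each isomorphism type of
good pair. The only type with $|A|=1$ is $\balpha$, in which $BA$ is a triple. In the Steiner
case the line length is $\mu(\balpha)+2$, so the inequality $\mu(\balpha)\geq2$ is our
restriction on line length. Let $\bK_\mu$ be the class of finite hypergraphs, or linear
spaces, $N$ with $\emptyset\leq N$ and $\chi_N\leq\mu$. The following is the result of the
two constructions.

\begin{fact}[\cite{Hr,BP}]\label{generic}
$T_\mu$ is strongly minimal, and its countable saturated model $M$ has these properties.
\begin{enumerate}
\item All finite substructures of $M$ are in $\bK_\mu$. If $N\leq M$ is finite and
$N\leq E\in\bK_\mu$, then $E$ embeds over $N$ onto a strong subset of $M$.
\item Isomorphisms between finite strong subsets of $M$ are elementary.
\item The $\acl$-dimension of a finite set $A$ is
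$d(A)=\min\{\delta(A'):A\subseteq A'\subseteq M,\ A'\text{ finite}\}$.
\end{enumerate}
\end{fact}

We use the standard consequences freely. Every strong set is a directed union of finite
strong sets. So for $D\leq M$, the dimension $d(A/D)$ is the least $\delta(A'/D)$ with
$A'\supseteq A$ finite, and $d(A/D)=\delta(A/D)$ exactly when $DA\leq M$. Algebraically
closed sets are strong, and a block lies in the algebraic closure of any two of its points.
An isomorphism between strong sets of finite dimension is elementary, and it extends to an
automorphism because $M$ has infinite dimension.

\subsection{Petals and their copies}

Let $A$ be primitive over $D$. Its \emph{base} is the finite set $B$ of those points of $D$
that lie in a triple of $DA$ meeting $A$. Then $A$ is primitive over every set between $B$
and $D$. If $D\leq M$ and $A\subseteq M$, we call $A$ a \emph{petal} over $D$.

If $A$ is a single point, exactly one block through it has two or more points in $D$, and $B$
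is the trace of that block on $D$. (In the Steiner case $B$ may have more than two points.)
If $|A|\geq2$ we call $A$ \emph{large}. Then $\delta(x/D)>0$ for each $x\in A$, which gives
the following.
\begin{itemize}
\item[(L)] If $A$ is large, no block meeting $A$ has two points in $D$, and each point of $B$
lies on a block with at least two points in $A$. Hence $B$ is the unique subset of $D$ over
which $A$ is good.
\end{itemize}

The next lemma is the count behind Hrushovski's amalgamation lemma \cite[Lemma 3]{Hr}.

\begin{lemma}\label{split}
In any structure $N$, let $C_1,\dots,C_r$ be disjoint sets, each primitive over the finite
set $B$, and let $Y\leq N$.
\begin{enumerate}
\item If $B\subseteq Y$, then $\delta(C_i/Y)=0$, $YC_i\leq N$, and $C_i$ is contained in $Y$
or disjoint from $Y$.
\item If every $C_i$ meets both $Y$ and its complement, then $r\leq\delta(B/Y)$.
\end{enumerate}
\end{lemma}

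\begin{proof}
For $W\supseteq B$, (S) gives
$\delta(C_i/W)\leq\delta(C_i/B\cup(C_i\cap W))=-\delta(C_i\cap W/B)$.
This is at most $0$, and at most $-1$ if $C_i$ meets both $W$ and its complement. For (1)
take $W=Y$. For (2) take $W=YBC_1\cdots C_{i-1}$ and sum over $i$, obtaining
$0\leq\delta(BC_1\cdots C_r/Y)\leq\delta(B/Y)-r$.
\end{proof}

Taking $Y=\acl(B)$ shows that a petal is algebraic over its base.

\begin{lemma}\label{conj}
Let $A$ be a petal with base $B$ over a set $D\leq M$ of finite dimension. If $C\nsubseteq D$,
every isomorphism $f\colon BA\to BC$ over $B$ extends to an element of $\aut(M/D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{split}(1), $C\cap D=\emptyset$, $DC\leq M$, and $\delta(C/D)=0=\delta(C/B)$.
By (S), a triple of $DC$ meeting both $C$ and $D-B$ would lie on a block with two points in
$B$. This is impossible if $C$ is large, or if blocks have three points. In the remaining
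case the block would be the line through $B$, whose trace on $D$ is $B$. So there is no such
triple, and $f\cup\mathrm{id}_D$ is an isomorphism between strong sets.
\end{proof}

Part (1) of the next lemma is due to Verbovskiy for hypergraphs and to Baldwin and Paolini
for Steiner systems; see \cite[Section 3]{BV}. We include the proof, which is Hrushovski's
amalgamation argument.

\begin{lemma}\label{full}
\begin{enumerate}
\item If $A$ is a large petal with base $B$, then $\chi_M(A/B)=\mu(A/B)$.
\item If $b_1,b_2$ are independent, at least two elements $c$ satisfy $R(b_1,b_2,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $A$ is a petal over a finite $D\leq M$. Suppose
$\chi_M(A/B)<\mu(A/B)$, and take a finite $N\leq M$ containing $D$ and $\chi_M(A/B)$ disjoint
copies. Form $E=NA'$ by adding a new copy $A'$ of $A$ over $B$, with no other new triples. In
the Steiner case $E$ is a linear space, by (L). Both $N$ and $DA'\cong DA$ are strong in $E$
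and belong to $\bK_\mu$. It suffices to show $E\in\bK_\mu$, for then Fact~\ref{generic}(1)
yields one more disjoint copy in $M$. So let $C_1,\dots,C_r$ be disjoint copies in $E$ of a
good pair $C/H$. We show $r\leq\mu(C/H)$. This is clear if all the sets $HC_i$ lie in $N$, or
all lie in $DA'$.

Suppose $H\subseteq N$ and some $C_i\nsubseteq N$. Lemma~\ref{split}(1) gives
$C_i\subseteq A'$ and $\delta(C_i/N)=0$. So $C_i=A'$, and $H=B$ by (L). Then
$r\leq\chi_M(A/B)+1\leq\mu(A/B)$.

Suppose $H$ meets $A'$. If $|C|=1$, each $HC_i$ is a triple meeting $A'$, so lies in $DA'$.
If $C$ is large, each $C_i$ has two points on a block meeting $A'$, and so meets $A'$, by
(L). If some $C_i\subseteq A'$, then (L) gives $H\subseteq BA'$, and Lemma~\ref{split}(1)
puts every $C_j$ in $DA'$. Otherwise Lemma~\ref{split}(2) gives
$r\leq\delta(H/N)\leq\delta(H)\leq\mu(C/H)$.

(2) Let $E=\{b_1,b_2,c,c'\}$ have the two triples $b_1b_2c$ and $b_1b_2c'$, or be a
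four-point line in the Steiner case. Nonempty subsets of $E$ have $\delta\geq1$, so good
pairs in $E$ have nonempty base and $\mu\geq1$. There is room for only one disjoint copy of a
large pair, and for only two of $\balpha$. Hence $E\in\bK_\mu$. Since $\{b_1,b_2\}$ is strong
in both $E$ and $M$, Fact~\ref{generic}(1) applies.
\end{proof}

\section{Symmetric definable closure and imaginaries}\label{reduction}

We restate the problem in terms of the geometry.

\begin{notation}\label{groupsnot}
Fix an algebraically closed $Z\subseteq M$ of finite dimension, and a finite set $I$
independent over $Z$ with $|I|\geq2$. A \emph{class} is a set $[e]=\acl(Ze)-Z$ with
$e\in\acl(ZI)-Z$. Distinct classes are disjoint. Put
\[
\Omega=Z\cup\bigcup_{a\in I}[a].
\]
A class other than the $[a]$, $a\in I$, is \emph{new}. Let $G_\Omega=\aut(M/\Omega)$, and let
$\GI$ be the group of automorphisms that fix $Z$ pointwise and $I$ setwise. A set is
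\emph{invariant} under a group if each member of the group fixes it setwise.
\end{notation}

\begin{theorem}\label{classes}
\begin{enumerate}
\item If $T_\mu$ triples, no new class is $G_\Omega$-invariant.
\item For every $\mu$, no class is $\GI$-invariant.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{groups}. First we deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{classes}]
Name the parameters, if any, and let $Z$ be their algebraic closure. For $J\subseteq I$,
\begin{equation}\label{stat}
\dcl(I)\cap\acl(J)=\dcl(J).
\end{equation}
Indeed, $I-J$ realizes the unique generic type over $\acl(J)$. So an automorphism over $J$
agrees on $\acl(J)$ with an automorphism over $I$.

(1) If $e\in\dcl(I)-Z$, then $[e]$ is $G_\Omega$-invariant, so it is not new. Thus each
$e\in\dcl(I)$ lies in some $\acl(a)$ with $a\in I$, and then in $\dcl(a)$ by \eqref{stat}.
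In particular a definable $n$-ary function $f$ satisfies an equation $f(\bar x)=g(x_i)$, with
$g$ definable, at a generic tuple. The set where this equation fails omits the generic type,
so it has rank less than $n$.

(2) If $e\in\sdcl(I)$, then $e\in\dcl(I)$, and $e\in Z$ since otherwise $[e]$ would be
$\GI$-invariant. So $e\in\dcl(\emptyset)$ by \eqref{stat}. The reverse inclusion is trivial.
The value of a definable symmetric function at $I$ lies in $\sdcl(I)$, so the function is
generically constant.

A canonical parameter for the set $I$ would be a tuple from $\sdcl(I)=\dcl(\emptyset)$. Since
some automorphism moves $I$, there is none, and elimination of imaginaries fails. Finally,
let $b_1,b_2$ be independent, and choose $c$ with $R(b_1,b_2,c)$ by Lemma~\ref{full}(2). Each
of the three is algebraic over the other two, so $c$ lies in $\acl(b_1b_2)$ but in neither
$\acl(b_i)$. Hence the geometry is not disintegrated.
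\end{proof}

\section{Towers and their top petals}\label{towers}

We keep Notation~\ref{groupsnot}, and analyze $\acl(ZI)=\acl(\Omega)$ over $\Omega$.

\begin{lemma}\label{bottom}
$\Omega\leq M$. For $a\in I$, also $\Omega-[a]\leq M$, and no block meeting $[a]$ has two
points in $\Omega-[a]$.
\end{lemma}

\begin{proof}
Let $J\subseteq I$. For each $a\in J$ take a finite nonempty $X_a\subseteq[a]$ with
$ZX_a\leq M$, so that $\delta(X_a/Z)=1$. By (S) their union $X$ satisfies
$\delta(X/Z)\leq|J|=d(X/Z)$, whence $ZX\leq M$. Both $\Omega$ and $\Omega-[a]$ are directed
unions of such sets. A block with two points in $\Omega-[a]$ lies in
$\acl(Z\cup(I-\{a\}))$, which is disjoint from $[a]$.
\end{proof}

\begin{definition}
A \emph{tower} is a set $X\leq M$ with $\Omega\subseteq X\subseteq\acl(\Omega)$ whose
\emph{size} $\|X\|=|X-\Omega|$ is finite. Equivalently, it is a finite extension of $\Omega$
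with $\delta(X/\Omega)=0$. A \emph{top petal} of $X$ is a minimal nonempty $P\subseteq X$
such that $X-P$ is a tower.
\end{definition}

Every element of $\acl(\Omega)$ lies in a tower. By (S), towers are closed under unions and
intersections. Hence distinct top petals of $X$ are disjoint. Each top petal $P$ is a petal
over $X-P$, and every tower other than $\Omega$ has one. For towers $X,Y$ we have
$\delta(Y/X)=0=\delta(Y/X\cap Y)$, so (S) gives:
\begin{itemize}
\item[(M)] A block that meets both $X-Y$ and $Y-X$, and has at least three points in $XY$,
has at least two points in $X\cap Y$.
\end{itemize}

The next lemma takes the place of a decomposition.

\begin{lemma}\label{least}
For each new class $F$ there is a least tower $X_F$ meeting $F$. It has exactly one top
petal, and this petal contains $F\cap X_F$.
\end{lemma}

\begin{proof}
Suppose that towers $X$ and $Y$ meet $F$ but $X\cap Y$ does not. Put $X'=X\cap ZF$ and
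$Y'=Y\cap ZF$, so $X'\cap Y'=Z$. As $ZF$ is algebraically closed, the sets $X'$, $Y'$ and
$X'Y'=XY\cap ZF$ are strong. Each is a finite extension of $Z$ of dimension one over $Z$.
Therefore $\delta(Y'/X')=0<1=\delta(Y'/Z)$. By (S), some block $\ell$ has three points in
$X'Y'$ and meets both $X\cap F$ and $Y\cap F$. Then $\ell\subseteq ZF$. By (M), $\ell$ has
two points in $X\cap Y\cap ZF=Z$. So $\ell\subseteq Z$, a contradiction.

Thus the towers meeting $F$ are closed under intersection, and there is a least one,
$X_F\neq\Omega$. By minimality each of its top petals contains $F\cap X_F$. Since top petals
are disjoint, there is only one.
\end{proof}

For the rest of this section $G$ is either $G_\Omega$ or $\GI$, and `invariant' refers to
$G$. Both groups contain $\aut(M/\Omega)$, fix $Z$ pointwise, and permute the towers and the
classes.

\begin{definition}\label{critical}
A tower $X$ is \emph{critical} if it is invariant, has exactly one top petal $A$, and
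$D=X-A$ meets no invariant new class. We write $B$ for the base of $A$ over $D$. A critical
tower is \emph{tight} if $A$ is large and $\mu(A/B)=2$.
\end{definition}

By Lemma~\ref{least}, if $F$ is an invariant new class with $\|X_F\|$ as small as possible,
then $X_F$ is critical. In any critical tower $A$, $B$ and $D$ are invariant, and the
following holds.
\begin{itemize}
\item[(C)] A finite invariant $E\subseteq D$ with $d(E/Z)\leq1$ lies in $\acl(Za)$ for some
$a\in I$. If $G=\GI$, it lies in $Z$.
\end{itemize}
For if $E-Z$ is nonempty, it lies in a single class, which is invariant and hence not new.
And $\GI$ induces all permutations of $I$, so it moves each $[a]$ with $a\in I$.

\begin{lemma}[Descent]\label{descent}
Let $X$ be critical, with $A,B,D$ as in Definition~\ref{critical}.
\begin{enumerate}
\item $d(B/Z)\geq2$, and every copy of $A$ over $B$ other than $A$ lies in $D$.
\item If $X$ is not tight, then $D$ is critical. Moreover, if $P$ is the top petal of $D$ and
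$B'$ is the base of $P$, then
\begin{enumerate}
\item $d((B-PB')/Z)\leq1$;
\item an automorphism of $M$ that fixes $BPB'$ pointwise fixes $A$ setwise.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d(B/Z)\leq1$, then (C) gives $A\subseteq\acl(B)\subseteq\Omega$, which is false. By
Lemma~\ref{conj}, a copy not contained in $D$ is the image of $A$ under an element of
$\aut(M/D)\subseteq G$, so it equals $A$.

(2) For $D$ to be critical, it suffices that it have exactly one top petal. If $P$ is any top
petal of $D$, then $X-P$ is not a tower, since $A$ is the only top petal of $X$. Hence
\begin{equation}\label{meets}
\delta(A/D-P)>0,\quad\text{and in particular }P\cap B\neq\emptyset.
\end{equation}

\smallskip\noindent\emph{Case 1: $A=\{x\}$.}
Choose $b_1,b_2\in B$ independent over $Z$. By Lemma~\ref{full}(2) there is $c\neq x$ with
$R(b_1,b_2,c)$. Either $c\in B$ or $\{c\}$ is a copy of $A$ over $B$, so $c\in D$. The block
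$\ell$ through $b_1,b_2,c$ contains $B$. By Lemma~\ref{bottom} these three points cannot all
lie in $\Omega$, so $D$ has a top petal $P$.

Suppose $P'$ is another. Both meet $\ell$, so (M), applied to $D-P$ and $D-P'$, gives two
points of $\ell$ in $D-PP'$. Then $|\ell|\geq4$, so we are in the Steiner case and
$x\in\ell$. Hence $\delta(x/D-P)\leq0$, contrary to \eqref{meets}. Thus $P$ is unique.

Any block that contains $B$ and has three points in $D$ meets $P$, so its trace on $D$ lies
in $PB'$. Therefore $PB'$ contains $B$ and all copies of $A$ over $B$ other than $A$. This
gives (a) and (b).

\smallskip\noindent\emph{Case 2: $A$ is large.}
We have $\mu(A/B)\geq\delta(B)\geq2$ by (1), and $X$ is not tight. So $\mu(A/B)=\nu+1$ with
$\nu\geq2$. By (1) and Lemma~\ref{full}(1), $D$ contains disjoint copies $C_1,\dots,C_\nu$ of
$A$ over $B$.

We first show that all top petals of $D$ are large. Suppose $\{b\}$ is a top petal, so
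$b\in B$. Just one block $\ell$ through $b$ has two other points in $D$. By (L) it has two
points in every $C_i$. Since $b\notin\Omega$, (C) shows that $G$ moves $b$ to some
$b'\neq b$. Then $\{b'\}$ is also a top petal, and its block $\ell'$ also has two points in
every $C_i$. No block meeting $C_1$ has two points in $B$, so $\ell\neq\ell'$. For $i\geq2$,
each of $\ell,\ell'$ contributes one more to the sum \eqref{delta} for
$\delta(C_i/BC_1\cdots C_{i-1})$ than to the sum for $\delta(C_i/B)=0$, and no block
contributes less. This yields the contradiction
\[
2\leq d(B)\leq\delta(BC_1\cdots C_\nu)\leq\delta(B)-2(\nu-1)\leq 3-\nu\leq 1.
\]

If $D\neq\Omega$, let $\mathcal P$ be the set of top petals of $D$. If $D=\Omega$, let
$\mathcal P$ be the set of classes that meet $B$; by (1) there are at least two. We show
$|\mathcal P|=1$, which also excludes $D=\Omega$. Each $P\in\mathcal P$ meets $B$, the set
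$D-P$ is strong, and no block meeting $P$ has two points in $D-P$. (Use \eqref{meets} and
(L), or Lemma~\ref{bottom}.) A point of $B\cap P$ lies on a block with two points in any
given copy of $A$. Consequently,
\begin{equation}\label{allmeet}
\text{every copy of $A$ over $B$ contained in $D$ meets every }P\in\mathcal P.
\end{equation}

Suppose some $C_i$ is contained in some $P\in\mathcal P$. Then $\mathcal P=\{P\}$ by
\eqref{allmeet}. Each point of $B$ is in a triple with two points of $C_i\subseteq P$, so
$B\subseteq PB'$ and (a) holds.

Otherwise Lemma~\ref{split}(2) gives $\delta(B\cap P/D-P)\geq\nu$ for each $P\in\mathcal P$.
Let $B_0=B-\bigcup\mathcal P$. Adding the sets $B\cap P$ to $ZB_0$ one at a time and using
(S), we get
\[
\nu+1\geq\delta(B)\geq\delta(B/Z)
\geq\delta(B_0/Z)+\sum_{P\in\mathcal P}\delta(B\cap P/D-P)
\geq d(B_0/Z)+\nu|\mathcal P|.
\]
As $\nu\geq2$, this forces $|\mathcal P|=1$ and $d(B_0/Z)\leq1$, so (a) holds again.

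Finally, an automorphism fixing $BP$ pointwise sends $A$ to a copy over $B$ that misses $P$.
By (1) and \eqref{allmeet} that copy is $A$. This proves (b).
\end{proof}

\section{The two groups}\label{groups}

Descent can stop only at a tight tower. If $T_\mu$ triples there is none. In general a tight
tower lets us replace a counterexample by a smaller one.

\subsection{$G_\Omega$: definable functions are essentially unary}

\begin{proof}[Proof of Theorem~\ref{classes}(1)]
Take $G=G_\Omega$. If there is an invariant new class, there is a critical tower. Choose one
of least size. By Lemma~\ref{descent}(2) it is tight, and by Lemma~\ref{descent}(1) its base
has $\delta(B)\geq2$. So $T_\mu$ does not triple.
\end{proof}

\subsection{$\GI$: no class is invariant}\label{sym}

Now let $G=\GI$. The next lemma moves the top of a critical tower into a smaller tower
without enlarging the group that acts on it.

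\begin{lemma}[Reflection]\label{reflect}
Let $X$ be critical, with $A,B,D$ as in Definition~\ref{critical}. There are
$\rho\in\aut(M/Z)$ and a tower $Y$ such that
\begin{enumerate}
\item $\rho(AB)\subseteq Y$ and $\|Y\|<\|X\|$;
\item for each $g\in G$, the map $\rho^{-1}g\rho$ agrees on $AB$ with an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\|X\|$. For (2) it suffices to find $h\in G$ such that
$\sigma=h^{-1}\rho^{-1}g\rho$ fixes $B$ pointwise and $A$ setwise. For then, by
Lemma~\ref{conj}, $\sigma$ agrees on $AB$ with some $h'\in\aut(M/D)\subseteq G$, and
$\rho^{-1}g\rho$ agrees there with $hh'$.

\smallskip\noindent\emph{Case 1: $X$ is tight.}
Here $2\leq d(B/Z)\leq\delta(B/Z)\leq\delta(B)\leq\mu(A/B)=2$, so $ZB\leq M$. No copy of $A$
over $B$ lies in $Z$, for then (L) would put $B$ in $Z$. By Lemma~\ref{split}(1), every copy
$C$ is therefore disjoint from $ZB$, and $ZBC\leq M$. The same lemma, applied to $ZBC$, shows
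that any other copy is disjoint from $C$. So by Lemma~\ref{full}(1) there are exactly two
copies: $A$, and one other copy $C$, which lies in $D$. As $G$ preserves $A$ and $B$, it
permutes the copies, and hence $C$ is invariant.

Since $A$ is a petal over $ZB$ with base $B$, Lemma~\ref{conj} gives $\rho\in\aut(M/ZB)$ with
$\rho(A)=C$. Take $Y=D$. For $g\in G$, the map $\rho^{-1}g\rho$ agrees with $g$ on $B$ and
preserves $A$. So we may take $h=g$.

\smallskip\noindent\emph{Case 2: $X$ is not tight.}
By Lemma~\ref{descent}, $D$ is critical, with top petal $P$ and base $B'$. The set $B-PB'$ is
invariant, so Lemma~\ref{descent}(2a) and (C) give $B\subseteq ZPB'$. Let $\rho$ and $Y'$ be
provided by the induction hypothesis for $D$. Then $\rho(B)\subseteq Y'$, and $\rho(A)$ is
primitive over $\rho(B)$. By Lemma~\ref{split}(1), $Y=Y'\cup\rho(A)$ is a tower, and
\[
\|Y\|\leq\|Y'\|+|A|<\|D\|+|A|=\|X\|.
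\]
Given $g\in G$, induction provides $h\in G$ such that $\sigma=h^{-1}\rho^{-1}g\rho$ fixes
$PB'$ pointwise. It also fixes $Z$ pointwise, and hence $B$. By Lemma~\ref{descent}(2b) it
fixes $A$ setwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}(2)]
Every invariant class is new, since $G$ moves each $[a]$ with $a\in I$. Suppose there is one,
and choose such a class $F$ with $\|X_F\|$ least. Then $X_F$ is critical, and its top petal
$A$ contains some $e\in F$. Take $\rho$ and $Y$ from Lemma~\ref{reflect}. As
$\rho(e)\in Y-Z$, the set $\rho(F)=[\rho(e)]$ is a class meeting $Y$. For each $g\in G$, the
element $\rho^{-1}g\rho(e)$ lies in the $G$-orbit of $e$, hence in $F$. Thus
$g(\rho(e))\in\rho(F)$, and $\rho(F)$ is invariant. But
$\|X_{\rho(F)}\|\leq\|Y\|<\|X_F\|$, contrary to the choice of $F$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Further work}\label{further}

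The tripling hypothesis cannot be dropped from Theorem~\ref{main}(1), by the example in
\cite[Section 4.2]{BV}. Baldwin and Verbovskiy conjecture that elimination of imaginaries
fails for the corresponding construction in any finite relational vocabulary
\cite[Section 6]{BV}. Our argument does not settle this. It uses arity three throughout,
notably in the fact that two points of a block make the rest algebraic.

\begin{question}
For a vocabulary of bounded arity, do analogues of Lemmas~\ref{descent} and~\ref{reflect}
hold once $|I|$ is large compared with the arity?
\end{question}

\end{document}
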